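# Stable discrete breathers with prescribed symmetry for scalar models on square and hypercubic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discrete breathers are studied on the infinite lattice $\mathbb Z^d$, $d\ge2$, with homogeneous intersite and on-site potentials of even degree $m\ge4$. For every on-site strength $\gamma\ge0$, each symmetry group compatible with localization is shown to be the exact symmetry group of infinitely many breathers. For $\gamma>2^{m-1}/(m-2)$, a group admits spectrally stable breathers of Rosenberg type if and only if it contains no bond-centred mirror combined with a sign change. For groups without such a mirror, stable breathers are constructed for all $\gamma\ge0$, with one restriction in the planar case. For the other groups, the threshold is sharp up to the additive constant $4d-3$. The constructed breathers and their stability persist at high frequencies in models with phonons, including the Fermi–Pasta–Ulam $\beta$ lattice.

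## Introduction

Discrete breathers (DBs) are spatially localized, time-periodic vibrations of nonlinear lattices. Bezuglova, Chechin and Goncharov [1] proposed classifying them by subgroups of the symmetry group of the model. They listed 27 symmetry-determined invariant manifolds for scalar models on the square lattice. On a few of these they computed DBs and their stability, using small lattice fragments. This leaves two questions: which manifolds carry DBs of the infinite lattice, and which carry stable ones?

We consider the homogeneous model of [1] in any dimension $d\ge2$:
$$\ddot q+N(q)=0,\qquad N(q)_x=\gamma q_x^{p}+\sum_{y\sim x}(q_x-q_y)^{p},\qquad p=m-1. \tag{1}$$
Here $m\ge4$ is even, $\gamma\ge0$, and the sum runs over the $k=2d$ nearest neighbours. We also consider its extension with a phonon spectrum:
$$\ddot q+N(q)+Kq=0,\qquad (Kq)_x=c_0q_x+c_1\sum_{y\sim x}(q_x-q_y),\qquad c_0,c_1\ge0. \tag{2}$$
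For $m=4$ and $\gamma=c_0=0$ this is the Fermi–Pasta–Ulam (FPU) $\beta$ lattice.

MacKay and Aubry [2] proved the existence of DBs for weakly coupled oscillators. Their method covers the Klein–Gordon model of [1] at high frequency, but not model (1) with arbitrary $\gamma$. Flach [3] treated homogeneous chains. Aubry, Kopidakis and Kadelburg [4] gave a variational existence proof in any dimension, which does not decide which symmetries occur or are stable.

For FPU chains, Yoshimura [5] proved stability of the bond-centred mode and instability of the site-centred mode. Yoshimura and Doi [6] obtained multi-pulse DBs by continuation from the homogeneous chain, a strategy that we also use. Arioli and Koch [7] proved existence and stability results for chains with computer assistance. They expected multi-pulse DBs to be stable only in very special cases.

To our knowledge, none of the earlier work answers the two questions above. We answer the first for all parameters of model (1). We answer the second for Rosenberg (separable) breathers outside two explicit bounded ranges of $\gamma$.

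Our DBs consist of well-separated pulses with alternating signs. The stabilizing role of alternating signs is known for discrete Schrödinger equations [8, 9]. Model (1) has no linear coupling, so the tail expansions used there are unavailable. We instead use the test-function argument behind the discrete nodal domain theorem [10], together with estimates of doubly exponential tails.

The results are stated in Sec. I. The DBs are constructed in Sec. II, and their stability is analyzed in Sec. III. Model (2) is treated in Sec. IV.

## I. Invariant manifolds and main results

### A. Symmetry groups and mirrors

A DB is a nonconstant time-periodic solution with values in $\ell^2(\mathbb Z^d)$. We call it *stable* if the spectrum of its monodromy operator on the whole of $\ell^2\times\ell^2$ lies on the unit circle, and *unstable* otherwise. Symmetry-breaking perturbations are thus included. Lattice distances are measured in the $\ell^1$ norm $|x|$.

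The parent group $G_0$ is the direct product of the space group of $\mathbb Z^d$ and $\{E,P\}$, where $Pq=-q$. The symmetry group of a DB consists of the elements that fix $q(t)$ for all $t$. It omits $P$. It is also finite, since it permutes the finitely many sites where a nonzero $|q(t)|$ is largest. We call any finite subgroup $G\subset G_0$ with $P\notin G$ *admissible*.

An admissible group fixes a point of $\mathbb R^d$. Taking linear parts embeds it into the group $B$ of signed permutations of coordinates.

A *mirror* is an element whose spatial part is a reflection in a hyperplane. It is *odd* if it includes $P$, and *even* otherwise. There are three kinds:

- *site* mirrors, with plane $x_j=l$;
- *bond* mirrors, with plane $x_j=l+\frac12$;
- *diagonal* mirrors, with plane $x_i\pm x_j=l$.

In each case $l\in\mathbb Z$.

### B. Rosenberg breathers

A Rosenberg breather of model (1) is a DB of the form $q=f(t)u$. After rescaling,
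$$N(u)=u,\qquad \ddot f+f^p=0,\qquad f(0)=1,\quad \dot f(0)=0 .$$
Its variational equation is $\ddot\xi+pf^{p-1}L\xi=0$, where $L=L(u)$ is defined by
$$\langle\xi,L\xi\rangle=\gamma\sum_xu_x^{p-1}\xi_x^2+\sum_{\{x,y\}}w_{xy}(\xi_x-\xi_y)^2,\qquad w_{xy}=(u_x-u_y)^{p-1}.$$
The second sum runs over bonds. The operator $L$ is compact and nonnegative, and $Lu=u$. We denote its eigenvalues by $\mu_1\ge\mu_2\ge\dots$.

The variational equation splits into the equations $\ddot z+\Lambda f^{p-1}z=0$ with $\Lambda=p\mu$. Let $\tau$ be the first zero of $f$. Let $(a,\dot a)$ and $(b,\dot b)$ be the values of $(z,\dot z)$ at $\tau$ for the initial data $(1,0)$ and $(0,1)$. By time reversal, the monodromy over the period $2\tau$ of the coefficient has trace $4Y-2$, where $Y=a\dot b=1+b\dot a$. Yoshida's formula [11] for this trace reads
$$2Y(\Lambda)-1=\frac{\cos\big(\frac{\pi}{2m}\sqrt{(m-2)^2+8m\Lambda}\big)}{\sin(\pi/m)}. \tag{3}$$
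Thus $Y$ decreases from 1 to 0 on $[0,1]$, is negative on $(1,p)$, and increases from 0 to 1 on $[p,p+3]$. These are the intervals found numerically in [1].

**Criterion.** *A Rosenberg breather is stable if $\operatorname{spec}L\subset[0,1/p]\cup[1,1+3/p]$. It is unstable if $L$ has an eigenvalue in $(1/p,1)$.*

### C. Main results

Put
$$\Gamma=\frac{2^{m-1}}{m-2}.$$

**Theorem 1.** *Let $d\ge2$, let $m\ge4$ be even, let $\gamma\ge0$, and let $G$ be admissible.*

*(a) Model (1) has infinitely many Rosenberg breathers, distinct up to symmetry and scaling, whose symmetry group is exactly $G$.*

*(b) They can be chosen stable if both of the following conditions hold:*

- *if $G$ contains an odd bond mirror, then $\gamma\le\Gamma-(4d-3)$;*
- *if $d=2$ and $G$ contains an even diagonal mirror, then $\gamma\ge3(m-5)$.*

*(c) If $G$ contains an odd bond mirror and $\gamma>\Gamma$, then every $G$-invariant Rosenberg breather is unstable.*

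**Theorem 2.** *For the same $d,m,\gamma,G$, model (2) has a DB with symmetry group exactly $G$ at every sufficiently high frequency. Under the conditions of Theorem 1(b), this DB can be chosen stable.*

For the manifolds $Q^{(1)},\dots,Q^{(27)}$ in Table 1 of [1], Theorem 1 gives the following.

- All 27 carry DBs with no additional symmetry, for all $m$ and $\gamma$.
- For $\gamma>\Gamma$, exactly 21 carry stable Rosenberg breathers. The exceptions are $Q^{(15)},Q^{(17)},Q^{(18)},Q^{(19)},Q^{(25)},Q^{(26)}$.
- For $m\ge6$ and $3(m-5)\le\gamma\le\Gamma-5$, all 27 carry stable ones.

The particular DB computed in [1] on $Q^{(15)}$ loses stability at $\gamma\approx5.31$ for $m=6$ and at $\gamma\approx19.12$ for $m=8$. The corresponding values of $\Gamma$ are $8$ and $64/3$.

## II. Construction of breathers for the homogeneous model

### A. Staggered variables

Put $v_x=(-1)^{|x|}u_x$. The profile equation becomes
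$$v=F(v),\qquad F(v)_x=\gamma v_x^p+\sum_{y\sim x}(v_x+v_y)^p .$$
Let $\kappa=(\gamma+k2^p)^{1/(p-1)}$. Since $F$ is odd and monotone, the positive and negative parts of a solution separately satisfy
$$\kappa v_x^\pm\le\max_{|y-x|\le1}(\kappa v_y^\pm)^p. \tag{4}$$
Suppose $\kappa v^\pm\le e^{-1}$ at all sites at distance at least $l_0$ from some set. Iterating (4) gives $\kappa v^\pm\le\exp(-p^{\,l-l_0})$ at distance $l\ge l_0$ from that set.

Odd site, odd diagonal and even bond mirrors reverse the sign of $v$. We call them *cutting* mirrors. The other mirrors act on $v$ by plain reflection.

### B. Site and bond blocks

**Lemma 1.** *The equation $F(v)=v$ has a positive solution in $\ell^2$ whose core is*

- *(S) one site, if $\gamma\ge3(p-k)$;*
- *(B) two adjacent sites, if $\gamma\le\Gamma-(2k-3)$.*

*The solution is invariant under all lattice symmetries preserving the core, and is nonincreasing in each coordinate away from the centre. Moreover $\mu_1=1$ and $\mu_2<1/p$. At least one of (S), (B) always applies.*

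*Proof.* If (S) fails, then $p\ge5$ and $\gamma+2k-3<3p-7\le2^p/(p-1)=\Gamma$. So (B) applies.

Consider nonnegative functions with the stated symmetry and monotonicity that equal 1 on the core, which we take to contain the origin. Put $\lambda=F(v)_0$ and $T(v)=F(v)/\lambda$. Symmetric unimodality of a sequence is preserved by sums, by powers, and by adding consecutive terms. Hence $T$ preserves this class.

Below we give pointwise bounds that $T$ also preserves. They define a convex set that is compact in the product topology, so the Schauder–Tychonoff theorem gives a fixed point. Then $\lambda^{-1/(p-1)}v$ solves the profile equation, and its operator $L$ is that of $v$ divided by $\lambda$.

*Case (S).* Put $k_*=k+\gamma/3\ge\max(4,p)$ and $r=5/(4k_*)\le5/16$. Then $1/k_*+2r^p\le r$. Require the common value $v_1$ at the neighbours of the core to satisfy $v_1\le1/k_*+r^p$, and require $v\le r^p$ at more distant sites. Then $v_x+v_y\le r$ on every bond that avoids the core.

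We have $pv_1\le p/k_*+pr^p<1.01$, so $(1+v_1)^p\le3$. Since $\lambda=\gamma+k(1+v_1)^p$,
$$s:=(1+v_1)^p/\lambda\le1/k_*,\qquad \lambda\ge\gamma+k .$$
Therefore $T(v)\le s+r^p$ at the neighbours and $T(v)\le r^p$ beyond them. The bounds are preserved.

At the fixed point $v_1\ge s$. On the hyperplane $\xi_0=0$, the Rayleigh quotient of $L$ is therefore at most
$$\frac{s}{1+s}+\frac{\gamma+2k}{\lambda}\,r^{p-1}. \tag{5}$$
For $p\ge5$ we have $r\le1/4$, and (5) is at most $\frac1{p+1}+\frac{25}{128p^2}<\frac1p$.

For $p=3$ we have $r^2<1/10$. If $s\le2/13$, then (5) is less than $\frac2{15}+\frac15=\frac13$. If $s>2/13$, then $(1+v_1)^3>3/2$ and $(\gamma+2k)/\lambda\le4/3$. So (5) is less than $\frac15+\frac2{15}=\frac13$.

*Case (B).* Here necessarily $p\ge5$. Require $v\le r:=\frac54\,2^{-p}$ off the core. Then
$$(1+r)^p<1.22,\qquad(1+r)^{p-1}<1.17,\qquad\lambda\ge2^p+\gamma+k-1 .$$
A site off the core has at most one neighbour in the core. At such a site $T(v)\le1.22\cdot2^{-p}+(2r)^p\le r$.

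Restrict the form of $L$ to the hyperplane on which the term of the core bond vanishes. On bonds from a core site $x$ to an outer site $y$, use $(\xi_x-\xi_y)^2\le\frac54\xi_x^2+5\xi_y^2$. On bonds avoiding the core, use $(\xi_x-\xi_y)^2\le2\xi_x^2+2\xi_y^2$. The resulting coefficient of an outer site is at most
$$5.85\cdot2^{-p}+2(2r)^{p-1}<1/p .$$
The coefficient of a core site is at most $[\gamma+1.4625(k-1)]/\lambda$. This is less than $1/p$ because
$$\gamma+\frac{1.4625p-1}{p-1}(k-1)<\gamma+\frac53(k-1)\le\gamma+2k-3\le\frac{2^p}{p-1}.$$

*Both cases.* Let $M_l$ be the supremum of the fixed point over sites at distance at least $l$ from the core. Then $M_2\le1/32$, and $M_{l+1}\le(2M_l)^p\le M_l/2$ for $l\ge2$. Hence $v\in\ell^2$. Positivity spreads from the core through the equation. The hyperplane bounds give $\mu_2<1/p$, and $Lu=u$ then gives $\mu_1=1$. ∎

The profiles $u$ from Lemma 1 and their images under $G_0$ are called *blocks*. The *sign* of a block is the sign of its staggered profile.

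Every non-cutting mirror can fix a block:

- An even site mirror fixes a site or bond block whose core lies in its plane.
- An even diagonal mirror fixes a site block in its plane. For $d\ge3$ it also fixes a bond block in its plane.
- An odd bond mirror fixes a bond block whose core crosses its plane.

The conditions of Theorem 1(b) ensure that such a block exists for each non-cutting mirror of $G$.

### C. Matching of tails

Let $\varphi$ be a block, $x$ a site and $e$ a signed coordinate vector. Adjacent sites satisfy $|\varphi_y|\ge|\varphi_x|^p$. Hence
$$\beta(\varphi,x,e)=\lim_{l\to\infty}\big(-p^{-l}\log|\varphi_{x+le}|\big)$$
is the limit of a nonincreasing sequence. It satisfies $\beta(\varphi,x+e,e)=p\,\beta(\varphi,x,e)$.

Define $\alpha(\varphi,x,e)$ in the same way, with $|\varphi_{x+le}|$ replaced by
$$M_l=\max\{|\varphi_y|:(y-x)\cdot e\ge l\}.$$
For large $l$ this maximum is attained at $(y-x)\cdot e=l$, on a line through the core parallel to $e$. So $\alpha=\beta$ on such a line. By (4), $\alpha>0$.

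On a line adjacent to a line through the core, we have the strict inequality
$$\beta<p\alpha. \tag{6}$$
Indeed, the profile equation gives $M_{l+1}=(1+o(1))M_l^p$, and hence $M_l=(1+o(1))\exp(-\alpha p^l)$. The values $M_l'$ of $|\varphi|$ on the adjacent line satisfy $M'_l\ge M_l^p$ and
$$M'_{l+1}\ge M_{l+1}^p+(M_l')^p\ge(2-o(1))\exp(-\alpha p^{l+2}).$$
Thus some term of the nonincreasing sequence defining $\beta$ is below $p\alpha$.

We call blocks $(\varphi,\psi)$ *matched along $e$* if there are sites $x',x''$ with $x''-x'\in2\mathbb Ze$ such that
$$\beta(\varphi,x',e)<p\,\alpha(\psi,x'',-e),\qquad\beta(\psi,x'',-e)<p\,\alpha(\varphi,x',e). \tag{7}$$
This property is independent of the signs of the blocks and is covariant under $G_0$. In Sec. III it will give a lower bound on the interaction of two pulses.

**Lemma 2.**

1. *Matching is preserved when $\psi$ is translated by $\pm2e$.*
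2. *Any block is matched along $e$ with some translate of any other block.*
3. *A block is matched along $e$ with its own translate by one of $0,\pm e$. It remains matched after a further translation by any unit lattice vector perpendicular to $e$.*

*Proof.* For (1), translate $x''$ together with $\psi$.

For (2), place both cores on one line parallel to $e$ and take $x'=x''$ on that line. Then $\alpha=\beta$ for both blocks. Translating $\psi$ by $e$ multiplies its exponent by $p$, so the ratio of the two exponents can be brought into $[1,p)$.

For (3), let $x'=x''$ be a core site of $\varphi$. Let $\psi$ be the reflection of $\varphi$ in the plane through $x'$ perpendicular to $e$. Up to sign, this is a translate of the stated form, and the four exponents in (7) coincide. A perpendicular unit shift of $\psi$ changes only its exponent $\beta$, and (6) applies. ∎

### D. Arrangement of the blocks

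Assume the conditions of Theorem 1(b). The reflection planes of $B$, called *walls*, divide $\mathbb R^d$ into chambers. The group $B$ permutes these simply transitively.

For a large integer $J$, place a *node* at $5J(1,2,\dots,d)$, inside the chamber $0<x_1<\dots<x_d$. Draw an *arm* from the node in each of the directions $e=-e_1,e_1,\dots,e_d$. An arm is the lattice path with successive displacements
$$2Je,\quad Je',\quad Je,\quad-Je',\quad2Je,$$
where $e'$ is a coordinate vector perpendicular to $e$.

Different arms meet only at the node, because the $e$-component of the displacement strictly dominates along each arm. All points of an arm except its end are closer than $5J$ to the node, so they lie in the open chamber. The arm in direction $e_d$ also ends in the open chamber, and we call it *free*. The other $d$ arms end on the $d$ faces of the chamber, each on exactly one wall.

Take all images of these arms under $B$. Delete those that end on the wall of a cutting mirror of $G$, and enlarge the figure by the factor 6. The cutting walls divide space into convex *cells*. The part of the figure in each cell is connected, since a generic segment between two chambers of the cell crosses only non-cutting walls, one at a time.

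Divide every step, now of length 6, into three *links* of length 2. On some arms, called *marked*, divide one step into two links of length 3 instead. Marking changes the parity of the number of links on an arm. Let $X_1,\dots,X_n$ be the endpoints of the links. The figure lies in a cubic grid of mesh 6, so:

- two points not joined by a link are at distance at least 4;
- a point is at distance at least 2 from every link not containing it;
- a point is at distance at least 2 from every cutting wall, since it is not linked to its mirror image.

The group $G$ acts on the figure by its linear parts and permutes the arms freely. We now choose the marking $G$-invariantly and assign blocks $\varphi_i$ to the points so that:

1. $\varphi_{g\cdot i}=g\varphi_i$ for $g\in G$;
2. linked blocks have opposite signs and are matched along their link;
3. the marked free arms form exactly one $G$-orbit.

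First choose blocks at the nodes and arm ends, one for each orbit, and extend by property 1. The stabilizer of such a point is trivial or generated by a non-cutting mirror, so Sec. II B supplies a suitable block. Up to sign, these choices do not depend on $J$.

Mark an arm whenever this is needed for the signs to alternate along it. The signs at free ends are arbitrary, so property 3 can be arranged.

It remains to fill one arm from each orbit. On its first link, use Lemma 2(2) to pass to a translate of the end block. On later links, use Lemma 2(3). By Lemma 2(1), the accumulated longitudinal translation can be kept bounded. The discrepancy with the prescribed end block is then a lattice vector bounded independently of $J$. The arm has at least $J$ further links in each of two perpendicular directions. For large $J$, the perpendicular unit shifts of Lemma 2(3) therefore remove the discrepancy.

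From now on $J$, $n$ and the blocks are fixed.

For Theorem 1(a), where the conditions of (b) may fail, we keep only the free arms. We then impose only properties 1 and 3, for which any block will do.

### E. Exact breathers and their symmetry

For a large even integer $D$, put
$$U=\sum_{i=1}^n\varphi_i(\,\cdot-DX_i).$$
Property 1 makes $U$ invariant under $G$.

The maps $N$ and $L$ are Lipschitz on bounded subsets of $\ell^2$. For finitely supported profiles that are far apart, $N$ is additive and $L$ is a direct sum. Truncating the blocks therefore shows that, as $D\to\infty$, we have $\|N(U)-U\|\to0$ and
$$\mu_1,\dots,\mu_n\to1,\qquad\limsup\mu_{n+1}<1/p. \tag{8}$$

In particular, $N'(U)-1=pL(U)-1$ has a uniformly bounded inverse. The contraction principle gives a solution of $N(u)=u$ with $\|u-U\|\to0$, unique in a ball of fixed radius about $U$. By uniqueness, $u$ is $G$-invariant. The limits (8) hold for $L(u)$ as well.

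Suppose $u$ had a symmetry outside $G$ for arbitrarily large $D$. This symmetry preserves the set where $|u|$ exceeds half the smallest core amplitude. That set lies within bounded Hausdorff distance of $\{DX_i\}$. Divide by $D$ and pass to a subsequence with constant linear part $A$. We obtain a map $x\mapsto Ax+z$ preserving $\{X_i\}$.

The ends of the free arms make the smallest coordinate box containing $\{X_i\}$ a cube centred at 0. Hence $z=0$. Then $A$ permutes the marked free arms, so by property 3 it is the linear part of an element of $G$. Composing with the inverse of that element gives a translation, possibly combined with $P$, that fixes $u$. This must be the identity, a contradiction.

The size of the breather grows with $D$, so we obtain infinitely many inequivalent DBs. This proves Theorem 1(a).

## III. Stability analysis for the homogeneous model

### A. General discussion

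By (8) and the Criterion, Theorem 1(b) follows once we prove $\mu_n\ge1$.

Choose signs $\operatorname{sg}(x)=\pm1$ with $\operatorname{sg}(x)v_x\ge0$, and put $R=7D/4$. Let $\Omega_i$ consist of the sites within distance $R$ of the centre $DX_i$ whose sign is that of $\varphi_i$. These sets are disjoint, and two of them with the same sign are at least $D/2$ apart. Let $Z$ be the complement of their union. Put
$$\delta=\exp(-p^{1.6D}),\qquad\eta=\exp(-p^{1.7D}).$$

Apply (4) to $v^+$ and the positive centres, and to $v^-$ and the negative centres. Since $\|u-U\|\to0$, the starting distance $l_0$ is independent of $D$. For large $D$ we obtain
$$\sum|v_x|\le\eta, \tag{9}$$
where the sum runs over sites at distance at least $R-1$ from all centres of sign $\operatorname{sg}(x)$. These include all sites of $Z$.

### B. Interaction of linked pulses

**Lemma 3.** *For large $D$ and every link $(i,j)$, some bond from $\Omega_i$ to $\Omega_j$ satisfies $|u_x-u_y|>\delta$.*

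*Proof.* Suppose instead that $|v_x+v_y|\le\delta$ on all such bonds. We may assume that $\varphi_i$ is positive.

Translate the sites $x',x''$ of (7) together with their blocks. They become the ends of a row $x_l=x_0+le$, $0\le l\le2h$, where $D-O(1)\le h\le3D/2+O(1)$. Sites on or next to this row are farther than $R$ from all other centres, so they belong to $\Omega_i\cup\Omega_j\cup Z$.

Choose $\beta'>\beta(\varphi_i,x',e)$ and $\alpha'<\alpha(\varphi_j,x'',-e)$ with $\beta'<p\alpha'$. Put
$$W_l=\kappa\max\{|v_y|:y\in\Omega_j,\ (x_{2h}-y)\cdot e\ge l\}.$$
On the ball of radius $R$ about a centre, $u$ converges uniformly to the corresponding translated block. Hence we can fix $l_1$ so that, for all large $D$,
$$v_{x_{l_1}}\ge2\exp(-\beta'p^{l_1}),\qquad W_{l_1}\le\exp(-\alpha'p^{l_1}).$$
A negative neighbour of a site in $\Omega_j$ lies in $\Omega_j\cup Z$. So (4) and (9) give $W_{l+1}\le\max(W_l,\kappa\eta)^p$, and therefore
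$$W_l\le\max\{\exp(-\alpha'p^l),\kappa\eta\}\qquad(l\ge l_1). \tag{10}$$

We show by induction that $x_l\in\Omega_i$ and $v_{x_l}\ge2\exp(-\beta'p^l)$ for $l_1\le l\le h$. Throughout this range, $\delta$ and $\eta$ are negligible compared with $\exp(-\beta'p^{l+1})$. Let the claim hold for some $l<h$, and put $y=x_{l+1}$.

If $y\in\Omega_j$, then $|v_y|\ge v_{x_l}-\delta\ge\exp(-\beta'p^l)$. But $(x_{2h}-y)\cdot e\ge l+1$ and $\beta'<p\alpha'$, so this contradicts (10). Hence $y\in\Omega_i\cup Z$.

In both remaining cases, $v_y\ge-\delta$ and $v_y+v_z\ge-\delta$ for every neighbour $z$ of $y$. For $y\in\Omega_i$ this follows from our assumption and (9). For $y\in Z$, the sign of $y$ is negative and $y$ is farther than $R$ from all negative centres. So (9) applies to $y$ and to its negative neighbours.

The profile equation at $y$ now gives
$$v_y\ge(v_{x_l}-\delta)^p-(\gamma+k)\delta^p\ge2\exp(-\beta'p^{l+1}).$$
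In particular $y\in\Omega_i$, which completes the induction.

Thus $x_h\in\Omega_i$. The second inequality in (7) gives $x_h\in\Omega_j$ in the same way. This is a contradiction. ∎

### C. Proof of Theorem 1(b)

Let $\mathcal Q(\xi)=\langle\xi,(L-1)\xi\rangle$. For any bounded function $\theta$ on the lattice, the relation $Lu=u$ yields
$$[(L-1)(\theta u)]_x=\sum_{y\sim x}w_{xy}u_y(\theta_x-\theta_y),\qquad
\mathcal Q(\theta u)=\sum_{\{x,y\}}w_{xy}u_xu_y(\theta_x-\theta_y)^2. \tag{11}$$

The cutting mirrors divide the lattice into cells, which are translates of those in Sec. II D. Each $\Omega_i$ lies, with its neighbours, inside one cell.

Given $(\theta_1,\dots,\theta_n)\in\mathbb R^n$, put $\theta=\theta_i$ on $\Omega_i$. On the rest of each cell, use the value of one fixed pulse of that cell. On the cutting mirrors, put $\theta=0$. Define
$$\mathcal E=\sum_{\text{links }(i,j)}(\theta_i-\theta_j)^2 .$$
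By connectedness, $\theta$ varies by at most $C\mathcal E^{1/2}$ within a cell. Here and below, $C$ is independent of $D$.

Three kinds of bonds can have $\theta_x\ne\theta_y$.

- A bond meeting a cutting mirror has $u_xu_y=0$ or $u_x=u_y$. It contributes zero to (11).
- A bond between distinct sets $\Omega_i$, $\Omega_j$ has $u_xu_y=-v_xv_y\ge0$. Its contribution is nonnegative.
- The remaining bonds lie in a cell and have an end in $Z$. They are controlled by (9).

Consequently $\mathcal Q(\theta u)\ge-C\eta\mathcal E$.

For each link, take the bond from Lemma 3. Name its ends and the two pulses so that $x\in\Omega_i$, $y\in\Omega_j$ and $|u_y|\ge\delta/2$. Sets of equal sign are far apart, so all neighbours of $x$ lie in $\Omega_i\cup\Omega_j\cup Z$. In particular, different links give different sites $x$.

Let $\rho$ be the restriction of $(L-1)(\theta u)$ to these sites $x$. The values of $u$ at the neighbours of $x$ in $\Omega_j$ have a common sign, so their terms in (11) do not cancel. Hence
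$$|\rho_x|\ge\tfrac12\delta^p|\theta_i-\theta_j|-C\eta\mathcal E^{1/2}.$$
Since $L\ge0$, we have $\mathcal Q(\rho)\ge-\|\rho\|^2$. For large $D$ it follows that
$$\mathcal Q(\theta u+\rho)=\mathcal Q(\theta u)+2\|\rho\|^2+\mathcal Q(\rho)\ge\big(\tfrac18\delta^{2p}-C\eta\big)\mathcal E\ge\tfrac1{16}\delta^{2p}\mathcal E. \tag{12}$$

The vector $\theta u+\rho$ depends linearly on $(\theta_i)$ and equals $\theta_iu$ on the $i$th core. These vectors therefore form an $n$-dimensional space on which $\mathcal Q\ge0$. The min–max principle gives $\mu_n\ge1$. ∎

### D. Proof of Theorem 1(c)

Let $u$ be any Rosenberg profile that is odd about the plane $x_1=\frac12$. The operator $L$ commutes with reflection in this plane. Identify its even and odd parts with operators $L_{\rm e}$ and $L_{\rm o}$ on the half-lattice $x_1\ge1$.

The form of $L_{\rm e}$ consists of the site and bond terms inside the half-lattice. Moreover $L_{\rm o}=L_{\rm e}+V$, where $V$ is multiplication by $2^pu_x^{p-1}$ on the layer $x_1=1$. The site terms give $V\le(2^p/\gamma)L_{\rm e}$.

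Let $j$ be the number of eigenvalues of $L_{\rm o}$ that are at least 1. Since $L_{\rm o}u=u$, we have $\mu_j(L_{\rm o})=1$. Therefore
$$\mu_j(L_{\rm e})\ge\frac{\gamma}{\gamma+2^p}>\frac1p\qquad\text{for }\gamma>\Gamma .$$

Next, $Vu\ne0$. Otherwise $u$ would vanish on the layers $x_1=0$ and $x_1=1$, and the profile equation would force it to vanish on each further layer in turn.

Consider the sum of the line through $u$ and the spectral subspace of $L_{\rm o}$ for $[0,1)$. It has codimension $j-1$, and on it
$$\langle\xi,L_{\rm e}\xi\rangle\le\langle\xi,L_{\rm o}\xi\rangle\le\|\xi\|^2 .$$
For $\xi\ne0$, the second inequality is strict unless $\xi$ is a multiple of $u$. In that case the first is strict. Hence $\mu_j(L_{\rm e})<1$.

So $L$ has an eigenvalue in $(1/p,1)$, and the breather is unstable. ∎

## IV. Breathers for models with a phonon spectrum

### A. Construction

The substitution $q(t)\to\nu^{2/(p-1)}q(\nu t)$ turns (2) into
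$$\ddot q+N(q)+\varepsilon Kq=0,\qquad\varepsilon=\nu^{-2}.$$
It suffices to find DBs of period $4\tau$ for all small $\varepsilon>0$.

By (3), $Y(\Lambda)$ has simple zeros at $1$ and $p$, and $Y<1$ on $(0,p+3)$. The solutions $f$ and $\dot f$ show that $a=0$ at $\Lambda=1$ and $\dot b=0$ at $\Lambda=p$. At $\Lambda=0$ we have $a=\dot b=1$ and $b=\tau$. Hence, for $0\le\Lambda<p+3$,
$$b>0,\qquad\operatorname{sign}a=\operatorname{sign}(1-\Lambda),\qquad\operatorname{sign}\dot b=\operatorname{sign}(p-\Lambda). \tag{13}$$

Fix a profile $u$ from Sec. II E with $D$ large. Consider the map $q(0)\mapsto q(\tau)$ for solutions with $\dot q(0)=0$. At $\varepsilon=0$ it sends $u$ to 0. Its derivative there is $a(pL)$, which is invertible by (8) and (13).

The implicit function theorem gives, for small $\varepsilon$, a locally unique solution with $\dot q(0)=0$ and $q(\tau)=0$. This solution is even about $t=0$ and odd about $t=\tau$, so it has period $4\tau$. It is $G$-invariant by uniqueness.

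Since $\langle gu,u\rangle\to0$ as $g$ leaves every finite subset of $G_0$, we have $\inf_{g\notin G}\|gu-u\|>0$. Thus no new symmetry appears for small $\varepsilon$.

### B. Reduction of the stability problem

Now let $u$ be one of the stable profiles of Sec. III. The following argument is of Krein-signature type [12].

The variational equation is $\ddot\xi+H(t)\xi=0$, with $H=pL(q(t))+\varepsilon K\ge0$. Let $a,b,\dot a,\dot b$ now denote the operator blocks of its propagator $\Phi$ on $[0,\tau]$. They are norm-continuous in $\varepsilon$. At $\varepsilon=0$ they are the scalar functions above, evaluated at $pL$. In particular, $a$ and $b$ are invertible.

With $\Pi=\operatorname{diag}(1,-1)$, the monodromy over $2\tau$ is $\mathcal M=\Pi\Phi^{-1}\Pi\Phi$. Since $\Phi$ is symplectic,
$$\mathcal M+\mathcal M^{-1}=\operatorname{diag}(4Y-2,\,4Y^*-2),\qquad Y=\dot b^*a .$$
It therefore suffices to prove $\operatorname{spec}Y\subset[0,1]$.

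Symplecticity also shows that $S_0=b^{-1}a$ and $S_1=\dot b\,b^{-1}$ are self-adjoint, and that
$$Y=b^*S_1bS_0,\qquad S_0Y=a^*S_1a. \tag{14}$$

Define the action $\mathcal S(\xi)=\int_0^\tau(\|\dot\xi\|^2-\langle\xi,H\xi\rangle)\,dt$. The solution with end values $\xi_0,\xi_1$ has action $T_1(\xi_0,\xi_1)$, where
$$T_s(\xi_0,\xi_1)=\langle\xi_0,S_0\xi_0\rangle-2s\langle\xi_0,b^{-1}\xi_1\rangle+\langle\xi_1,S_1\xi_1\rangle .$$

By (13), the first Dirichlet eigenvalue of the scalar problem on $[0,\tau]$ is at least $p+3$. Hence $\mathcal S$ is coercive on paths vanishing at both ends, for $\varepsilon=0$ and so for small $\varepsilon$. It follows that $T_1$ is the minimum of $\mathcal S$ over all paths with the given end values.

### C. Location of the spectrum

*The spectrum is real.* At $\varepsilon=0$, the spectrum of $Y$ consists of $n$ eigenvalues close to 0 and a separated part in some interval $[y_0,1]$, with $y_0>0$ independent of $D$. The corresponding spectral subspaces $\mathcal H_-$ and $\mathcal H_+$ continue to small $\varepsilon$.

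By (13) and continuity, $S_0$ is uniformly negative on $\mathcal H_-$ and uniformly positive on $\mathcal H_+$. By (14), $Y$ is symmetric with respect to the form of $S_0$. So the two subspaces are $S_0$-orthogonal, and $Y$ has real spectrum on each.

*There is no negative spectrum.* Let $h_{xy}=p(q_x-q_y)^{p-1}+\varepsilon c_1\ge0$. The function $\dot q$ solves the variational equation, with $\dot q(0)=0$ and $\ddot q(\tau)=0$. For paths $\zeta$ with $\zeta(0)=0$, integration by parts gives the bilinear identity
$$\mathcal S(\theta\dot q,\zeta)=-\int_0^\tau\sum_x\zeta_x\sum_{y\sim x}h_{xy}\dot q_y(\theta_x-\theta_y)\,dt .$$
In particular,
$$\mathcal S(\theta\dot q)=-\sum_{\{x,y\}}(\theta_x-\theta_y)^2\int_0^\tau h_{xy}\dot q_x\dot q_y\,dt .$$

Use the trial paths $\theta\dot q+\rho\dot f$, with $\theta$ and $\rho$ from Sec. III C. They vanish at $t=0$, and their values at $\tau$ form an $n$-dimensional space.

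On bonds meeting cutting mirrors, symmetry gives $\dot q_x\dot q_y\ge0$. These bonds contribute a nonpositive amount to the action, and they contribute zero at $\varepsilon=0$.

The rest of the action is a quadratic form in the finitely many differences $\theta_i-\theta_j$ within cells, and it is continuous in $\varepsilon$. Since $\int_0^\tau\ddot f^2=p\int_0^\tau f^{p-1}\dot f^2$, its value at $\varepsilon=0$ is
$$-\mathcal Q(\theta u+\rho)\int_0^\tau\ddot f^2\,dt .$$
By (12), it is negative definite in these differences, and it remains so for small $\varepsilon$. By the minimum property of $T_1$, the form of $S_1$ is therefore nonpositive on an $n$-dimensional space. By (14), so is the form of $S_0Y$.

The latter form is positive on $\mathcal H_+$. It would also be positive on any eigenvector of $Y$ in $\mathcal H_-$ with negative eigenvalue. Such an eigenvector would thus give a positive subspace of codimension $n-1$, which is impossible.

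*There is no spectrum above 1.* Constant trial paths give $T_1(\xi,\xi)\le0$. Hence, for each $s>1$,
$$T_s(\xi,\xi)\le-2(s-1)\langle\xi,b^{-1}\xi\rangle$$
is uniformly negative.

Put $\sigma=1/(1+\max_{[0,p+3]}|a(\Lambda)|)$. The pairs $(-\sigma\xi,\xi)$ form a complement of the pairs $(\xi,\xi)$. On this complement, at $\varepsilon=0$, the form $T_1$ is given by the function $(\sigma^2a+2\sigma+\dot b)/b$ of $pL$. Its numerator is at least $\sigma+\dot b$. By (8) and (13), this exceeds $\sigma/2$ on the spectrum of $pL$ for large $D$.

Thus there is $s_0>1$ such that $T_s$ is uniformly positive on the complement for all $1\le s\le s_0$ and all small $\varepsilon$.

A bounded self-adjoint operator $T$ that is uniformly positive and uniformly negative on complementary closed subspaces is invertible. This follows from
$$\langle T(z_++z_-),z_+-z_-\rangle=\langle Tz_+,z_+\rangle-\langle Tz_-,z_-\rangle .$$
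So the operator of $T_s$ is invertible for $1<s\le s_0$. The same then holds for its Schur complement
$$S_1-s^2(b^*)^{-1}S_0^{-1}b^{-1}=(b^*)^{-1}(Y-s^2)S_0^{-1}b^{-1}.$$
Hence $Y$ has no spectrum in $(1,s_0^2]$. For small $\varepsilon$ it has none above $s_0^2$, by upper semicontinuity of the spectrum. This proves Theorem 2. ∎

The same proof applies to a single block, with the trial path $\dot q$. In particular, the site-centred mode of the FPU $\beta$ lattice is stable at high frequency for every $d\ge2$, in contrast to the chain [5].

## V. Conclusion

Every symmetry group compatible with localization is realized by DBs of the homogeneous model, for all $d\ge2$, all even $m\ge4$ and all $\gamma\ge0$. Above the threshold $\Gamma$, an odd bond mirror is the only obstruction to the existence of stable Rosenberg breathers. The stable DBs persist when harmonic forces are added, provided the frequency is high enough.

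The existence of stable Rosenberg breathers remains undecided in two ranges:

- $\Gamma-(4d-3)<\gamma\le\Gamma$, for groups with an odd bond mirror;
- $\gamma<3(m-5)$, for planar groups with an even diagonal mirror.

The DBs that realize a general group have many pulses. Their stability has been established in the spectral sense only, and nonlinear stability is not addressed.
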